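\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\BAR}{Bar}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\frS}{\mathfrak S}
\newcommand{\Pk}{\mathsf P_k}
\newcommand{\GP}{\Gamma^d\mathsf P_k}
\newcommand{\RG}{\operatorname{\mathsf{Rep}}\Gamma^d_k}
\newcommand{\K}{\mathsf K}
\newcommand{\D}{\mathsf D}
\newcommand{\bp}{\mathbf p}
\newcommand{\ten}{\otimes_{\Gamma^d_k}}
\newcommand{\lten}{\otimes^{\mathbf L}_{\Gamma^d_k}}
\newcommand{\HOM}{\mathcal H\mathit{om}_{\Gamma^d_k}}
\newcommand{\RHOM}{\mathbf R\mathcal H\mathit{om}_{\Gamma^d_k}}
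\newcommand{\lto}{\longrightarrow}

\begin{document}

\title[Koszul duality from one bar complex]{Koszul duality for strict
polynomial functors\\ from one bar complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the exterior power induces an autoequivalence
of the unbounded derived category of strict polynomial functors over any
commutative ring. A tensor inverse is written down explicitly. Its product
with the exterior power is the bar complex of the exterior algebra, and
this complex is computed by hand.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Koszul duality for strict polynomial functors goes back to Cha{\l}upnik
\cite{Ch2008}, who works over a field, and to Touz\'e \cite{To2013}, who
works over a principal ideal domain. Krause \cite{Kr2013} expressed it
through an internal tensor product and proved it for unbounded complexes
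over any commutative ring. The purpose of this note is
\begin{itemize}
\item to prove Krause's theorem by exhibiting a tensor inverse of the
  exterior power, and
\item to use for this only Yoneda's lemma, projective resolutions of
  complexes, and one elementary calculation with words.
\end{itemize}

Here is the statement; it is \cite[Theorem~1.1]{Kr2013}.

\begin{thm}\label{th:intro}
For a commutative ring $k$ and an integer $d\ge 0$, let $\RG$ be the
category of $k$-linear functors from the divided power category $\GP$ to
$k$-modules.
\begin{enumerate}
\item The tensor product of $\GP$ extends along the Yoneda embedding to a
  closed symmetric monoidal structure $-\ten-$ on $\RG$ with unit $\Ga^d$.
\item The exterior power $\La^d$ gives an equivalence of unbounded derived
  categories
  \[\La^d\lten-\colon\D(\RG)\stackrel{\sim}\lto\D(\RG).\]
\end{enumerate}
\end{thm}

The idea for (2) is that tensoring with a representable functor is a
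substitution:
\[\Ga^d(V\otimes-)\ten X\cong X(V\otimes-).\]
Let $V$ run through the simplicial module $k^0,k^1,k^2,\ldots$, the nerve
of the additive group of $k$. The first factor becomes a complex $B$ of
projective functors. For $X=\La^d$ the right hand side becomes the degree
$d$ part of the bar complex of the exterior algebra, whose homology is the
divided power. Therefore
\begin{equation}\label{eq:main}
B\lten\La^d\cong\Ga^d[d].
\end{equation}
As $\Ga^d$ is the unit, $\La^d$ is invertible, and the theorem follows.

The proof in \cite{Kr2013} takes a longer route. It shows that
$\La^d\ten-$ is compatible with external tensor products, uses this to
match a resolution of $\La^d$ with a resolution of $S^d$, and passes from
the resulting formula $\La^d\lten\La^d\cong S^d$ to the equivalence by
means of Kuhn duality and identities for the internal Hom. Compatibility
with external tensor products is also the starting point in
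\cite[\S3]{To2013}. Another route is Ringel's tilting theory \cite{Ri1991},
applied to Schur algebras by Donkin \cite{Do1993}; see also
\cite[Chapter~8]{Kr2022}. None of these steps is needed here. The formula
for $S^d$ and the description of the quasi-inverse as a derived internal
Hom are obtained afterwards as corollaries.

The ingredients of our argument are all known. The computation of the bar
complex is a case of the d\'ecalage isomorphism of Bousfield and Quillen;
see \cite[I.4.3.2]{Il1971} and \cite[\S2.4]{BM2011}. The closest earlier
work is that of Touz\'e \cite{To2013}. Having established the duality, he
identifies its iterates with the derived functors of Dold and Puppe
\cite{DP1961}; in particular, the formula of Corollary~\ref{co:rhom} is due
to him when $k$ is a principal ideal domain. Our contribution is to reverse
the order: read in terms of the tensor product, d\'ecalage by itself proves
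the duality. We have not seen this deduction in the literature.

\subsection*{Conventions}
The commutative ring $k$ is arbitrary. The symbols $\otimes$ and $\Hom$
without subscript refer to $k$-modules. Differentials raise degrees, and
$X[d]$ places an object $X$ in degree $-d$.

\section{Strict polynomial functors and their tensor product}

Strict polynomial functors are due to Friedlander and Suslin \cite{FS1997}.
We keep the notation of \cite[\S2]{Kr2013} and recall, with proof, the
properties of the tensor product that will be used. Its construction is
Day's convolution \cite{Da1970}.

\subsection*{Divided powers}
Write $\Pk$ for the category of finitely generated projective $k$-modules.
For $V\in\Pk$ put $V^*=\Hom(V,k)$ and $\Ga^dV=(V^{\otimes d})^{\frS_d}$.
The category $\GP$ has the same objects as $\Pk$, and a morphism $V\to W$
is an $\frS_d$-equivariant linear map $V^{\otimes d}\to W^{\otimes d}$.
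Thus $\Hom_{\GP}(V,W)=\Ga^d\Hom(V,W)$. A linear map $f$ is regarded as the
morphism $f^{\otimes d}$.

The identification $(V\otimes W)^{\otimes d}=V^{\otimes d}\otimes
W^{\otimes d}$ makes $\GP$ a $k$-linear symmetric monoidal category with
unit $k$. There is an isomorphism, natural in $U,V,W$,
\begin{equation}\label{eq:adj}
\Hom_{\GP}(V^*\otimes U,W)\cong\Hom_{\GP}(U,V\otimes W),
\end{equation}
because both sides are the invariants in
$\Hom(U^{\otimes d},V^{\otimes d}\otimes W^{\otimes d})$.

\subsection*{Representations}
The $k$-linear functors from $\GP$ to $k$-modules form the abelian category
$\RG$, in which exactness is tested objectwise. By Yoneda's lemma,
morphisms from $\Ga^{d,V}=\Hom_{\GP}(V,-)$ to $X$ correspond to elements of
$X(V)$. So the representable functors are projective generators. We have
$\Ga^d=\Ga^{d,k}$, and \eqref{eq:adj} gives
$\Ga^d(V\otimes-)\cong\Ga^{d,V^*}$, naturally in $V$. We also use Yoneda's
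lemma in the form
\begin{equation}\label{eq:yoneda}
\int^U X(U)\otimes\Ga^{d,U}\cong X,
\end{equation}
where coends are $k$-linear and taken over a skeleton of $\GP$.

Let $s_1,\ldots,s_{d-1}\in\frS_d$ be the adjacent transpositions. The
powers $\La^dV$ and $S^dV$ are the quotients of $V^{\otimes d}$ by the sum
of the kernels and by the sum of the images of the maps $1-s_i$,
respectively. Equivariant maps respect these submodules, so $\La^d$ and
$S^d$ are objects of $\RG$.

\subsection*{The tensor product}
For $X,Y,Z\in\RG$ define
\begin{gather*}
X\ten Y=\int^{U,V}X(U)\otimes Y(V)\otimes\Ga^{d,U\otimes V},\\
\HOM(Y,Z)(V)=\Hom_{\RG}(\Ga^{d,V}\ten Y,Z).
\end{gather*}
The following proposition contains part (1) of Theorem~\ref{th:intro}.

\begin{prop}\label{pr:tensor}
These formulas make $\RG$ a closed symmetric monoidal category with unit
$\Ga^d$. There are isomorphisms, natural in $U$, $V$ and $X$,
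\begin{align}
\Ga^{d,U}\ten\Ga^{d,V}&\cong\Ga^{d,U\otimes V},\label{eq:rep}\\
\Ga^d(V\otimes-)\ten X&\cong X(V\otimes-).\label{eq:subst}
\end{align}
\end{prop}

\begin{proof}
By its definition, $-\ten-$ is $k$-linear and preserves colimits in each
variable. Two applications of Yoneda's lemma give \eqref{eq:rep}. By
\eqref{eq:yoneda}, a natural transformation between $k$-linear functors
that preserve colimits in each variable is the same as a natural
transformation between their restrictions to representables. Hence the
associativity, symmetry and unit constraints of $\GP$ extend to $\RG$, and
the coherence diagrams continue to commute. In the same way the adjunction
\[\Hom_{\RG}(X\ten Y,Z)\cong\Hom_{\RG}(X,\HOM(Y,Z)),\]
which is Yoneda's lemma for representable $X$, extends to all $X$. Finally,
\eqref{eq:adj} and \eqref{eq:yoneda} yield
\begin{align*}
(\Ga^{d,V^*}\ten X)(W)
&\cong\int^U X(U)\otimes\Hom_{\GP}(V^*\otimes U,W)\\
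&\cong\int^U X(U)\otimes\Hom_{\GP}(U,V\otimes W)\cong X(V\otimes W),
\end{align*}
which is \eqref{eq:subst}.
\end{proof}

\section{Exterior powers and the bar complex}

This section contains the one calculation on which the theorem rests. The
result is classical, as explained in the introduction. We prove it with the
lexicographic filtration that Priddy uses for algebras with a
Poincar\'e--Birkhoff--Witt basis \cite[\S5]{Pr1970}. We assume $d\ge1$.

\subsection*{The bar complex}
For $p\ge1$ and $0\le i\le p$ define $\partial_i\colon k^p\to k^{p-1}$ by
\[\partial_i(a_1,\ldots,a_p)=
\begin{cases}
(a_2,\ldots,a_p)&\text{if }i=0,\\
(a_1,\ldots,a_i+a_{i+1},\ldots,a_p)&\text{if }0<i<p,\\
(a_1,\ldots,a_{p-1})&\text{if }i=p.
\end{cases}\]
Then $\partial_i\partial_j=\partial_{j-1}\partial_i$ for $i<j$. So each
$X\in\RG$ gives a complex
\[\BAR(X)\colon\qquad\cdots\lto X(k^2\otimes-)\lto X(k^1\otimes-)\lto
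X(k^0\otimes-)\lto0\]
with $X(k^p\otimes-)$ in degree $-p$ and differential
$\partial=\sum_i(-1)^iX(\partial_i\otimes-)$. Put
\[B=\BAR(\Ga^d).\]
This is a bounded above complex of representable functors. Since
\eqref{eq:subst} is natural in $V$, it gives an isomorphism of complexes
\begin{equation}\label{eq:bar}
B\ten X\cong\BAR(X).
\end{equation}

\subsection*{D\'ecalage}
Let $e_1,\ldots,e_p$ denote the standard basis of $k^p$. Under Yoneda's
lemma, the element $e_1\wedge\cdots\wedge e_d$ of $\La^d(k^d)$ corresponds
to a morphism
\[\omega\colon\Ga^d\lto\La^d(k^d\otimes-).\]
This is the pension map of \cite[\S2.4]{BM2011}. At $W$ it is the
restriction to $\Ga^dW\subseteq W^{\otimes d}$ of
\[v_1\otimes\cdots\otimes v_d\longmapsto
(e_1\otimes v_1)\wedge\cdots\wedge(e_d\otimes v_d).\]
The composite $\partial\omega$ corresponds to an element of
$\La^d(k^{d-1})=0$. Hence $\omega$ is a chain map
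$\Ga^d[d]\to\BAR(\La^d)$.

\begin{prop}\label{pr:bar}
The map $\omega\colon\Ga^d[d]\to\BAR(\La^d)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Every object of $\GP$ is a retract of a free module, so it is enough to
evaluate at a module $W$ with basis $x_1,\ldots,x_n$.

The module $\La^d(k^p\otimes W)$ has a basis consisting of the symbols
\[|u_1|u_2|\cdots|u_p|,\]
where the $u_i$ are strictly increasing, possibly empty, words in
$1,\ldots,n$ of total length $d$. The symbol stands for the wedge product,
taken from left to right, of the vectors $e_i\otimes x_a$ with $a$ a letter
of $u_i$. Equivalently, a symbol is a word $w=w_1\cdots w_d$ together with
$p+1$ bars placed in its gaps $0,\ldots,d$, gap $j$ coming after $j$
letters. Call gap $j$ \emph{forced} if $j\in\{0,d\}$ or $w_j\ge w_{j+1}$.
The only condition on the bars is that no forced gap is empty.

Number the bars $0,\ldots,p$ from the left. Then $\partial_i$ acts by
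erasing bar $i$. If no forced gap becomes empty, the result is a symbol
with the same word. If gap $0$ or gap $d$ becomes empty, the result is
zero. If another forced gap becomes empty, then two pieces merge into one
that is not strictly increasing. The result is then zero or, after sorting
that piece, $\pm$ a symbol with a lexicographically smaller word.

It follows that the symbols with word at most $w$ span a subcomplex. These
subcomplexes form a finite filtration of $\BAR(\La^d)(W)$. The subquotient
$C_w$ has as a basis the symbols with word $w$, and its differential erases
bars with alternating signs, omitting the terms in which a forced gap
becomes empty.

The gaps now behave independently. Let $E$ be the complex with a basis
element $y_b$ in degree $-b$ for each $b\ge0$, representing $b$ bars in one
gap, and with
\[\partial y_b=\sum_{i=0}^{b-1}(-1)^iy_{b-1}=
\begin{cases}y_{b-1}&\text{for $b$ odd,}\\0&\text{for $b$ even.}\end{cases}\]
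Then $E$ is contractible, while $E/ky_0$ is the direct sum of $ky_1$ and a
contractible complex. Counting the bars in each gap identifies $C_w$, up to
a shift, with $E_0\otimes\cdots\otimes E_d$, where $E_j=E/ky_0$ if gap $j$
is forced and $E_j=E$ otherwise. The alternating signs become the usual
signs in a tensor product of complexes. So $C_w$ is contractible unless
every gap is forced, that is, unless $w$ is weakly decreasing. In that case
the cohomology of $C_w$ is free of rank one on the class of
$|w_1|w_2|\cdots|w_d|$.

On the other side, $\Ga^dW$ has a basis $(t_w)$ indexed by the weakly
decreasing words, $t_w$ being the sum over the $\frS_d$-orbit of
$x_{w_1}\otimes\cdots\otimes x_{w_d}$. Such a word is the largest in its
orbit, so
\[\omega(t_w)=|w_1|w_2|\cdots|w_d|+(\text{symbols with smaller words}).\]
Filter $\Ga^dW$ by the spans of the $t_{w'}$ with $w'\le w$. Then $\omega$
respects the two finite filtrations and is a quasi-isomorphism on each
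subquotient. Hence it is a quasi-isomorphism.
\end{proof}

\begin{rem}
The normalisation of $\BAR(\La^d)$ is Kuhn dual to the resolution of $S^d$
in \cite[Lemma~4.7]{Kr2013}. Normalised bar complexes of arbitrary strict
polynomial functors appear, evaluated at $k$, among the specialization
complexes of \cite[\S2.2]{RV2025}, where they compute extension groups.
\end{rem}

\section{Koszul duality for the derived category}

We now pass to unbounded complexes and deduce part (2) of
Theorem~\ref{th:intro}.

\subsection*{The derived tensor product}
Let $\K(\RG)$ be the homotopy category of all complexes, with the tensor
product given by direct sum total complexes. A complex is
\emph{K-projective} if every morphism from it to an acyclic complex is zero
in $\K(\RG)$. We use the following standard facts; see \cite{Sp1988} and
\cite[\S\S3--4]{Ke1994}.
\begin{itemize}
\item The K-projective complexes form the smallest localising subcategory
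  of $\K(\RG)$ containing the representable functors. (Localising means
  triangulated and closed under coproducts.) They include the bounded above
  complexes of projectives.
\item Every complex $Y$ receives a quasi-isomorphism $\bp Y\to Y$ from a
  K-projective complex, and $\bp$ is an equivalence from $\D(\RG)$ onto the
  homotopy category of K-projective complexes.
\end{itemize}
By definition, $X\lten Y=X\ten\bp Y$.

\begin{lem}\label{le:derived}
The product $-\lten-$ makes $\D(\RG)$ a symmetric monoidal category with
unit $\Ga^d$. If $X$ is K-projective, then $X\lten Y\cong X\ten Y$.
\end{lem}

\begin{proof}
Consider the complexes $P$ such that $P\ten-$ preserves acyclic complexes
and K-projective complexes. They form a localising subcategory of
$\K(\RG)$. It contains the representable functors, by \eqref{eq:subst} for
the first property and by \eqref{eq:rep} for the second. So it contains all
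K-projective complexes, and this gives the last assertion. It also shows
that the K-projective complexes form a symmetric monoidal subcategory of
$\K(\RG)$. Transport this structure to $\D(\RG)$. The resulting product is
$-\lten-$, because $\bp X\ten\bp Y\to X\ten\bp Y$ is a quasi-isomorphism.
\end{proof}

\subsection*{The equivalence}
For $d=0$ the functor $\La^0=\Ga^0$ is the unit, so
Theorem~\ref{th:intro}(2) holds. From now on let $d\ge1$.

\begin{thm}\label{th:duality}
The object $\La^d$ is invertible in $\D(\RG)$, with inverse $B[-d]$. Hence
$\La^d\lten-$ is an autoequivalence of $\D(\RG)$ with quasi-inverse
$B[-d]\ten-$.
\end{thm}

\begin{proof}
The complex $B$ is K-projective. So Lemma~\ref{le:derived}, the isomorphism
\eqref{eq:bar} and Proposition~\ref{pr:bar} give
\[B\lten\La^d\cong B\ten\La^d\cong\BAR(\La^d)\cong\Ga^d[d].\]
By associativity and symmetry, both composites of the functors
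$\La^d\lten-$ and $B[-d]\lten-$ are isomorphic to $\Ga^d\lten-$, and hence
to the identity.
\end{proof}

This completes the proof of Theorem~\ref{th:intro}.

\subsection*{Two consequences}
The following corollaries recover Theorem~4.9 and Proposition~4.8 of
\cite{Kr2013}.

\begin{cor}\label{co:rhom}
The functor $\RHOM(\La^d,-)$ is quasi-inverse to $\La^d\lten-$, and
$\RHOM(\La^d,X)\cong\BAR(X)[-d]$ for every $X\in\RG$.
\end{cor}

\begin{proof}
Deriving the adjunction of Proposition~\ref{pr:tensor} shows that
$\RHOM(\La^d,-)$ is right adjoint to $\La^d\lten-$. A right adjoint of an
equivalence is a quasi-inverse. Now apply Theorem~\ref{th:duality} and
\eqref{eq:bar}.
\end{proof}

\begin{cor}
There is an isomorphism $\La^d\lten\La^d\cong S^d$.
\end{cor}

\begin{proof}
The formula
\[v_1\wedge\cdots\wedge v_d\longmapsto\sum_{\sigma\in\frS_d}\sgn(\sigma)\,
(e_1\otimes v_{\sigma(1)})\cdots(e_d\otimes v_{\sigma(d)})\]
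defines a morphism $\La^d\to S^d(k^d\otimes-)$ in $\RG$, since
antisymmetrisation commutes with equivariant maps and vanishes on each
$\Ker(1-s_i)$. The faces $\partial_0$ and $\partial_d$ kill every term of
the sum, and under the other faces the terms cancel in pairs. So we have a
chain map $\La^d[d]\to\BAR(S^d)$.

The proof of Proposition~\ref{pr:bar} shows that it is a quasi-isomorphism,
once weak and strict inequalities between letters are interchanged. The
pieces $u_i$ are now weakly increasing, an inner gap is forced when
$w_j>w_{j+1}$, and $t_w$ is replaced by
$x_{w_1}\wedge\cdots\wedge x_{w_d}$ with $w$ strictly decreasing. Thus
$B[-d]\lten S^d\cong\La^d$. Tensoring with $\La^d$ gives the claim.
\end{proof}

\end{document}
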